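\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\mm}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{{\rm i}}
\newcommand{\eee}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sym}{sym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The refined Sylvester problem]{The refined Sylvester problem: Rotationally invariant distributions and any number of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

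\begin{abstract}
Let $X_1,\ldots,X_n$ be i.i.d.\ random points in $\R^d$. The refined Sylvester problem asks for the distribution of the combinatorial type of their convex hull. Kabluchko and Panzo solved it for $n=d+2$ points with a Gaussian, beta or beta prime distribution. We prove a formula for all $n\geq d+2$ and all rotationally invariant distributions, subject to a moment condition and, only if $n\geq 2d$, a regularity condition. It treats the Gale transform of the sample as a family of independent vectors with an explicit signed density, constrained to have sum zero. For $n=d+2$ it gives the probability of every type as a triple integral, and for $n=d+3$ as an explicit integral attached to the reduced Gale diagram. For $d+3$ Gaussian points we then find the largest of these probabilities asymptotically as $d\to\infty$. It is not attained by the cyclic polytope. For large odd $d$, the cyclic configuration is not the most probable labelled order type either.
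\end{abstract}

\maketitle

\section{Introduction}

\subsection{The refined Sylvester problem and its known cases}
Let $X_1,\ldots,X_n$ be i.i.d.\ points in $\R^d$, a.s.\ in general affine position, and let $P:=[X_1,\ldots,X_n]$ be their convex hull. Sylvester's question concerns the probability that all $n$ points are vertices of $P$. We study the following more detailed question.
\begin{quote}
\textbf{Problem}: Given $n\geq d+2$, find the probability of each combinatorial type of $P$.
\end{quote}
If $n=d+2$, the possible types are $T_0^d,\ldots,T^d_{\lfloor d/2\rfloor}$, where $T_m^d$ corresponds to a Radon partition with parts of sizes $m+1$ and $d+1-m$. Kabluchko and Panzo~\cite{KP} computed their probabilities for Gaussian, beta and beta prime points. (They also treated random walks and cones, which we do not consider.) They recover the distribution of the type from the expected $f$-vector of $P$. This requires the expected $f$-vector to be known. It also breaks down at $n=d+3$, where different types can have the same $f$-vector.

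For Gaussian points, Frick, Newman and Pegden~\cite{FNP} observed that the Gale transform is a Gaussian sample centred at its mean; see also~\cite{BV}. Gaussian Radon partitions are studied further in~\cite{CKNTW,White}. Expected $f$-vectors are known for beta points with different parameters~\cite{KSt} and for Gaussian points with different variances~\cite{KSch}. Kabluchko~\cite{K26} used a linear Gale duality to obtain distributional results, beyond the first non-trivial number of generators, for cones spanned by uniform unit vectors. For convex hulls of more than $d+2$ points, the complete solutions we know of are in low dimension. Examples are five points in a disk (see~\cite{Marckert,Miles}) and six points on $\bS^2$, which form an octahedron with probability $15/(4\pi^2)$ by a result of Geisz, Peterson and Shonkwiler~\cite{GPS}.

\subsection{Summary of results}
Throughout, $d\geq2$, $n\geq d+2$ and $k:=n-d-1$. The law of $X_1$ is rotationally invariant and has no atom at $0$. It enters our formulas only through the function
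\begin{equation}\label{eq:h}
h(u):=\P[X_{1,1}^2+X_{1,2}^2>u],\qquad u\geq0,
\end{equation}
where $X_{1,1},X_{1,2}$ are the first two coordinates of $X_1$. We obtain the following results.
\begin{itemize}
\item Theorem~\ref{theo:main} expresses the probability of any order type, and hence of any combinatorial type, through $h$. For $n\leq 2d-1$ it applies to every rotationally invariant law with $\E\min_i\|X_i\|^k<\infty$. For larger $n$ it applies to a dense class of laws.
\item For Gaussian, beta and beta prime points the formula takes a simpler form; see Section~\ref{subsec:beta}.
\item For $n=d+2$ it becomes a triple integral, of which the Gaussian, beta and beta prime formulas of~\cite{KP} are special cases; see Section~\ref{subsec:d+2}. As far as we know, for general rotationally invariant laws in arbitrary dimension this is new even for the classical Sylvester problem.
\item For $n=d+3$ it gives the probability of every type; see Section~\ref{subsec:d+3}. The number of integrations depends only on the number of vertices of the reduced Gale diagram. For $n\geq d+4$ we do not obtain such a reduction.
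\end{itemize}
In~\cite{KP} the conjecture that the cyclic polytope is the most probable type is quoted from~\cite{HRZ}. In Section~\ref{sec:high} we disprove it for $d+3$ Gaussian points and all large $d$. For large odd $d$ we also disprove its analogue for labelled order types.

\section{Preliminaries}

\subsection{Order types and Gale transforms}\label{subsec:gale}
Let $x_1,\ldots,x_n\in\R^d$ be in general affine position. Their (labelled) \emph{order type} is the list of orientations of all $(d+1)$-tuples, up to a simultaneous change of sign. It determines the combinatorial type of the convex hull. A \emph{Gale transform} consists of the rows $v_1,\ldots,v_n\in\R^k$ of a matrix whose columns form a basis of $\{\lambda\in\R^n:\sum\lambda_i=0,\ \sum\lambda_ix_i=0\}$. The Gale transforms are exactly the configurations in general linear position that belong to
$$
H:=\{v\in(\R^k)^n: v_1+\ldots+v_n=0\}.
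$$
The order type and the signs of the $k\times k$ minors of $v$, again up to a simultaneous change of sign, determine each other; see~\cite[Section~5.4]{Gr} and~\cite[Chapter~6]{Z}. We equip $H$ with the measure ${\rm d}v={\rm d}v_1\cdots{\rm d}v_{n-1}$. Omitting another variable instead of $v_n$ gives the same measure.

For a set $E$ of order types, write $\P[E]$ for the probability that the order type of $X_1,\ldots,X_n$ lies in $E$. Let $E^*$ be the set of all $v\in(\R^k)^n$ in general linear position whose signs of minors correspond to an element of $E$. The set $E^*$ is invariant under ${\rm GL}(k)$ and under multiplying each $v_i$ by a positive number. Its indicator is locally constant at every $v$ in general linear position.

\subsection{Simplicial $d$-polytopes with at most $d+3$ vertices}\label{subsec:types}
Let $k=2$ and let $v_1,\ldots,v_n$ be in general linear position. Run counterclockwise through the directions of the $2n$ vectors $\pm v_i$ and record their signs. This gives a sequence $(\eps_j)_{j\in\mathbb Z}$ with $\eps_{j+n}=-\eps_j$. It changes sign an odd number $r$ of times in $n$ steps. Let $\mm=(m_1,\ldots,m_r)$ be the lengths of $r$ consecutive runs of equal signs, so that $m_1+\ldots+m_r=n$. We call two such tuples equivalent if they differ by one of the $2r$ rotations and reflections of the cyclically ordered index set. Let $\sym(\mm)$ be the number of these $2r$ maps that fix $\mm$.

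\begin{theorem}[Perles; see Section~6.3 in~\cite{Gr}]
The tuples arising from Gale transforms of $d+3$ points in general position are those with odd $r\geq3$. Two such configurations have combinatorially equivalent convex hulls if and only if their tuples are equivalent.
\end{theorem}

In the usual terminology, the reduced Gale diagram is an $r$-gon with multiplicities $m_1,m_3,\ldots,m_r,m_2,\ldots,m_{r-1}$. We denote the type by $T^d_\mm$. The points are in convex position unless $r=3$ and some $m_j$ equals $1$; the tuple $(1,m+1,d+1-m)$ gives $T^d_m$.

Points with parameters $t_1<\ldots<t_n$ on the moment curve have the Gale transform $v_j=(1,t_j)/\prod_{i\neq j}(t_j-t_i)$. Thus their order type, called \emph{alternating}, has $\eps_j=(-1)^j$ for $1\leq j\leq n$. Consequently, the cyclic polytope has $\mm=(1,\ldots,1)$ and $\sym(\mm)=2n$ if $d$ is even. It has $\mm=(2,1,\ldots,1)$ and $\sym(\mm)=2$ if $d$ is odd.

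\subsection{Beta distributions and Bochner--Riesz kernels}
Let $a\geq\frac d2-1$ and $a>\frac{k-1}2$. Let $Y_a$ have density proportional to $(1-\|x\|^2)^{a-d/2}$ on the unit ball of $\R^d$; for $a=\frac d2-1$ let it be uniform on $\bS^{d-1}$. The function~\eqref{eq:h} of $\sqrt s\,Y_a$ is $(1-u/s)_+^a$.

On $\R^k$ we write $\widehat f(w)=\int f(v)\eee^{\ii\langle w,v\rangle}\dd v$ and define, for $s>0$,
$$
B_1(v):=\frac{2^a\Gamma(a+1)}{(2\pi)^{k/2}}\cdot\frac{J_{a+k/2}(\|v\|)}{\|v\|^{a+k/2}},\qquad B_s(v):=s^{k/2}B_1(\sqrt s\,v),
$$
where $J$ is the Bessel function. Then $\widehat B_s(w)=(1-\|w\|^2/s)_+^a$; see~\cite[Chapter~IV, Theorem~4.15]{SW}. The function $B_1$ is smooth, and it and its radial derivatives are $O(\|v\|^{-a-(k+1)/2})$. In particular, $B_1$ is integrable because $a>\frac{k-1}2$. Bounding the factor with the smallest $s_i$ by its supremum and integrating the others, we get
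\begin{equation}\label{eq:bound}
\int_H\prod_{i=1}^n|B_{s_i}(v_i)|\dd v\leq C\min_is_i^{k/2}.
\end{equation}

We call the law of $X_1$ \emph{admissible} (for the given $n$) if there are an $a$ as above and a finite signed measure $\nu$ on $(0,\infty)$ such that
\begin{equation}\label{eq:adm}
\P[X_1\in\cdot\,]=\int\P[\sqrt s\,Y_a\in\cdot\,]\,\nu({\rm d}s),\qquad\int\min_is_i^{k/2}\,|\nu|^{\otimes n}({\rm d}s)<\infty.
\end{equation}

\begin{lemma}\label{lem:adm}
The following rotationally invariant laws are admissible:
\begin{itemize}
\item[(a)] if $n\leq2d-1$, every law without an atom at $0$ such that $\E\min_i\|X_i\|^k<\infty$;
\item[(b)] the Gaussian law, the beta law with density $c(1-\|x\|^2)_+^\beta$ if $2\beta+d>k-1$, and the beta prime law with density $c(1+\|x\|^2)^{-\beta}$ if $n(2\beta-d)>k$;
\item[(c)] every law with a density $f(\|x\|^2)$, where $f\in C^\infty[0,\infty)$ has compact support.
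\end{itemize}
\end{lemma}
\begin{proof}
For (a), take $a=\frac d2-1$ and let $\nu$ be the law of $\|X_1\|^2$. The inequality $a>\frac{k-1}2$ then reads $n<2d$.

In (b), the beta case is immediate. Let $S$ be Gamma distributed with shape $a+1$ and rate $\tau$, independently of $Y_a$. Then $S\|Y_a\|^2$ is Gamma distributed with shape $d/2$ and rate $\tau$, so that
\begin{equation}\label{eq:betagamma}
\sqrt S\,Y_a\ \text{ has density proportional to }\eee^{-\tau\|x\|^2}.
\end{equation}
This settles the Gaussian case. If $\tau$ is itself Gamma distributed with shape $b=\beta-\frac d2$ and rate $1$, we get the beta prime law. Here $\P[S>s]=O(s^{-b})$, so~\eqref{eq:adm} holds if $nb>k/2$.

For (c), apply Taylor's formula $f(y)=\frac{(-1)^{j+1}}{j!}\int_0^\infty(s-y)_+^jf^{(j+1)}(s)\dd s$ with a large integer $j$, and take $a=j+\frac d2$.
\end{proof}

\section{Probabilities of types for rotationally invariant points}

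\subsection{Probabilities of types in terms of the Gale transform}
For a function $I$ on $[0,\infty)$, put $I^\flat:=(-\frac1\pi\frac{{\rm d}}{{\rm d}u})^{\lfloor k/2\rfloor}I$, with one-sided derivatives at $0$, and
$$
\cD_kI:=
\begin{cases}
I^\flat(0),&\text{if $k$ is even},\\[1mm]
\displaystyle\lim_{\delta\downarrow0}\frac1\pi\int_\delta^\infty\frac{I^\flat(0)-I^\flat(x^2)}{x^2}\dd x,&\text{if $k$ is odd}.
\end{cases}
$$
Up to a constant, this is the derivative of order $k/2$ at $0$.

\begin{theorem}[Probabilities of types for any number of points]\label{theo:main}
Let $X_1,\ldots,X_n$ be i.i.d.\ with an admissible law. For every $u\geq0$ there is an integrable radial function $K_u$ on $\R^k$ with $\widehat K_u(w)=h(u+\|w\|^2)$. For every set $E$ of order types,
\begin{equation}\label{eq:main}
\P[E]=\cD_kI_E,\qquad\text{where}\quad I_E(u):=(2\pi)^k\int_{E^*\cap H}\prod_{i=1}^nK_u(v_i)\dd v,
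\end{equation}
and the last integral converges absolutely.
\end{theorem}

The main step concerns points with prescribed scales. Let $Y_{a,1},\ldots,Y_{a,n}$ be independent copies of $Y_a$. For $s\in(0,\infty)^n$, let $p(s)$ be the probability that the order type of $(\sqrt{s_i}\,Y_{a,i})_{i=1}^n$ lies in $E$. These points are a.s.\ in general position, so $p$ is continuous on $(0,\infty)^n$. Put $p=0$ elsewhere, and let $\one=(1,\ldots,1)$.

\begin{lemma}\label{lem:key}
For all $s\in(0,\infty)^n$,
\begin{equation}\label{eq:key}
(2\pi)^k\int_{E^*\cap H}\prod_{i=1}^nB_{s_i}(v_i)\dd v=\int_{\R^k}p(s-\|w\|^2\one)\prod_{i=1}^n\Big(1-\frac{\|w\|^2}{s_i}\Big)_+^a\dd w.
\end{equation}
\end{lemma}
\begin{proof}
Fix $\tau_1,\ldots,\tau_n>0$ and put $T=\sum\tau_i$. Let $S=(S_1,\ldots,S_n)$ have independent Gamma components with shape $a+1$ and rates $\tau_i$. We show that both sides of~\eqref{eq:key} have the same expectation at $s=S$.

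Let $\gamma_\tau(v)=(4\pi\tau)^{-k/2}\eee^{-\|v\|^2/(4\tau)}$. We claim that
\begin{equation}\label{eq:gauss}
\int_{E^*\cap H}\prod_{i=1}^n\gamma_{\tau_i}(v_i)\dd v=(4\pi T)^{-k/2}\,\E p(S).
\end{equation}
The argument is that of~\cite{BV,FNP}, with unequal variances. By~\eqref{eq:betagamma}, $\E p(S)$ is the probability of $E$ for the points $N_i/\sqrt{2\tau_i}$, where the $N_i$ are independent standard Gaussian vectors in $\R^d$. A vector $(\sqrt{2\tau_i}\,y_i)_{i=1}^n$ is an affine dependence of these points if and only if $y$ lies in the hyperplane $W=\{y\in\R^n:\sum\sqrt{\tau_i}\,y_i=0\}$ and $\sum y_iN_i=0$. These $y$ form a $k$-dimensional subspace of $W$ whose law is invariant under the orthogonal group of $W$. It is therefore distributed as the span of $k$ independent standard Gaussian vectors in $W$. Hence we may take a Gale transform with density proportional to $\prod\gamma_{\tau_i}(v_i)$ on $H$. The total mass of this product is $(\gamma_{\tau_1}*\ldots*\gamma_{\tau_n})(0)=(4\pi T)^{-k/2}$, and~\eqref{eq:gauss} follows.

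Next, the substitution $s\mapsto s+x\one$ in the Gamma densities gives
\begin{equation}\label{eq:shift}
\E\Big[p(S-x\one)\prod_{i=1}^n\Big(1-\frac x{S_i}\Big)_+^a\Big]=\eee^{-Tx}\,\E p(S),\qquad x\geq0.
\end{equation}
In the same way $\E(1-x/S_i)_+^a=\eee^{-\tau_ix}$, whence $\E B_{S_i}(v)=\gamma_{\tau_i}(v)$ by Fourier inversion. By~\eqref{eq:bound}, Fubini's theorem and~\eqref{eq:gauss}, the left-hand side of~\eqref{eq:key} has expectation $(\pi/T)^{k/2}\E p(S)$. By~\eqref{eq:shift}, the right-hand side has expectation $\E p(S)\int\eee^{-T\|w\|^2}\dd w$, which is the same number.

Let $\Delta(s)$ be the difference of the two sides. It is $O(\min_is_i^{k/2})$. It is also continuous: on the left, $s\mapsto B_s$ is continuous in both the $L^1$ and the supremum norm, and on the right we can use dominated convergence. We have shown that the Laplace transform of $\Delta(s)\prod s_i^a$ vanishes at every $\tau\in(0,\infty)^n$. Therefore $\Delta=0$.
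\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By~\eqref{eq:adm} we have $h(u)=\int(1-u/s)_+^a\,\nu({\rm d}s)$. For $s>u$ and $x\geq0$,
\begin{equation}\label{eq:slice}
\Big(1-\frac{u+x}s\Big)_+^a=\Big(1-\frac us\Big)^a\Big(1-\frac x{s-u}\Big)_+^a.
\end{equation}
Since $\|B_s\|_{L^1}$ does not depend on $s$, the function
\begin{equation}\label{eq:Ku}
K_u:=\int_{(u,\infty)}\Big(1-\frac us\Big)^aB_{s-u}\,\nu({\rm d}s)
\end{equation}
is integrable, and by~\eqref{eq:slice} it has the required Fourier transform. Insert~\eqref{eq:Ku} into $I_E(u)$. The resulting integral converges absolutely by~\eqref{eq:bound} and~\eqref{eq:adm}. Applying Lemma~\ref{lem:key} at $s-u\one$ and then~\eqref{eq:slice}, we obtain
\begin{equation}\label{eq:abel}
I_E(u)=\int_{\R^k}M(u+\|w\|^2)\dd w,
\end{equation}
where
$$
M(x):=\int p(s-x\one)\prod_{i=1}^n\Big(1-\frac x{s_i}\Big)_+^a\,\nu^{\otimes n}({\rm d}s).
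$$
The function $M$ is continuous because $a>0$, and $M(0)=\P[E]$ by~\eqref{eq:adm}. Moreover, $|M(x)|\leq M_*(x):=|\nu|((x,\infty))^n$, and $M_*(\|w\|^2)$ is integrable over $\R^k$ by~\eqref{eq:adm}. Equation~\eqref{eq:abel} is an Abel integral equation, and Lemma~\ref{lem:abel} below gives $M(0)=\cD_kI_E$.
\end{proof}

\begin{remark}\label{rem:general}
The proof allows each point to have its own measure $\nu_i$, with $\bigotimes_i|\nu_i|$ in~\eqref{eq:adm}. Each factor in~\eqref{eq:main} then has its own kernel.

Also, every rotationally invariant law without an atom at $0$ is a weak limit of laws from Lemma~\ref{lem:adm}(c). Under the limit law the points are a.s.\ in general position, so the probabilities of order types converge. Thus, without any admissibility assumption, $\P[E]$ is a limit of expressions~\eqref{eq:main}.
\end{remark}

\subsection{Gaussian and beta-type random points}\label{subsec:beta}
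For the standard Gaussian, beta and beta prime laws, $h(u)$ equals
$$
\eee^{-u/2},\qquad(1-u)_+^{\beta+d/2},\qquad(1+u)^{-(\beta-d/2)},
$$
respectively. Accordingly, $K_0$ is the standard Gaussian density, the kernel $B_1$ with $a=\beta+\frac d2$, or the density $\frac1{\Gamma(b)}\int_0^\infty\gamma_\tau\,\tau^{b-1}\eee^{-\tau}\dd\tau$ with $b=\beta-\frac d2$.

\begin{corollary}[Gale duality for beta-type points]\label{cor:beta}
For the laws in Lemma~\ref{lem:adm}(b) and every set $E$ of order types,
$$
\P[E]=\frac{I_E(0)}{\int_{\R^k}h(\|w\|^2)^n\dd w}=\frac{\int_{E^*\cap H}\prod_iK_0(v_i)\dd v}{\int_H\prod_iK_0(v_i)\dd v}.
$$
\end{corollary}
\begin{proof}
If $h(u)>0$, then $h(u+x)=h(u)h(x/\lambda)$ with $\lambda=1$, $1-u$ or $1+u$, respectively. Hence $K_u(v)=h(u)\lambda^{k/2}K_0(\sqrt\lambda\,v)$ and $I_E(u)=h(u)^n\lambda^{k/2}I_E(0)$. If $h(u)=0$, then $I_E(u)=0$. By linearity of $\cD_k$, we get $\P[E]=cI_E(0)$ with $c$ independent of $E$. To find $c$, let $E$ consist of all order types, in which case $M=h^n$ in~\eqref{eq:abel}.
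\end{proof}

\begin{remark}
The restriction $n(2\beta-d)>k$, which for $k=1$ is the one in~\cite{KP}, can be circumvented. Let $\P_{\mathbf b}$ refer to independent beta prime points with parameters $\beta_i=b_i+\frac d2$. By Remark~\ref{rem:general} and the same scaling argument, the corollary holds with individual kernels if $2\sum b_i>k$. Write the points as $N_i/\sqrt{2\tau_i}$ with independent Gamma variables $\tau_i$ of shapes $b_i$. Their order type is independent of $\sum\tau_j$, and weighting by this sum gives
$$
\P_{\mathbf b}[E]=\sum_{j=1}^n\frac{b_j}{b_1+\ldots+b_n}\,\P_{(b_1,\ldots,b_j+1,\ldots,b_n)}[E].
$$
Finitely many applications reduce any $\beta>d/2$ to the case $2\sum b_i>k$.
\end{remark}

\subsection{The case of $d+2$ points}\label{subsec:d+2}
For $k\in\{1,2\}$, regard $K_u$ as a function of the radius and put
$$
\chi_u(x):=\int_0^\infty\rho^{k-1}K_u(\rho)\,\eee^{\ii\rho x}\dd\rho,\qquad x\in\R.
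$$
As in the classical computation of the angles of a regular simplex~\cite{Rogers}, the constraint $\sum v_i=0$ can be removed by Fourier inversion. Lemma~\ref{lem:fourier} below shows that
\begin{equation}\label{eq:fourier}
I_E(u)=\int_{\R^k}\Lambda(w)\dd w,\qquad\Lambda(w):=\int_{E^*\cap(\bS^{k-1})^n}\prod_{i=1}^n\chi_u(\langle w,\xi_i\rangle)\dd\xi.
\end{equation}
Here $\bS^0$ carries the counting measure and $\bS^1$ the arc length.

\begin{theorem}[Probabilities of types for $d+2$ points]\label{theo:d+2}
Let $X_1,\ldots,X_{d+2}$ be i.i.d.\ with an admissible law. For $d\geq3$, this covers every rotationally invariant law without an atom at $0$ such that $\E\min_i\|X_i\|<\infty$. Let $\eta_{d,m}=2$ if $m\neq d/2$ and $\eta_{d,m}=1$ otherwise. Then, for $m\in\{0,\ldots,\lfloor d/2\rfloor\}$,
$$
\P[P\text{ is of type }T_m^d]=\frac{\eta_{d,m}}\pi\binom{d+2}{m+1}\int_0^\infty\frac{L_m(0)-L_m(x^2)}{x^2}\dd x,
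$$
where the integral is improper at $0$ and
\begin{align}
L_m(u)&:=\int_{-\infty}^\infty\chi_u(w)^{d+1-m}\chi_u(-w)^{m+1}\dd w,\notag\\
\chi_u(w)&=\frac{h(u+w^2)}2+\frac{\ii w}\pi\int_0^\infty\frac{h(u+y^2)-h(u+w^2)}{w^2-y^2}\dd y,\qquad w\neq0.\label{eq:hilbert}
\end{align}
\end{theorem}
\begin{proof}
Here $k=1$, and $E^*$ is the union of the $\eta_{d,m}\binom{d+2}{m+1}$ open orthants with $m+1$ or $d+1-m$ negative coordinates. Each contributes $L_m(u)$ to~\eqref{eq:fourier}, after replacing $w$ by $-w$ if necessary. Theorem~\ref{theo:main} gives the first formula.

For~\eqref{eq:hilbert}, combine $h(u+y^2)=2\int_0^\infty K_u(\rho)\cos(y\rho)\dd\rho$ with the classical integral
$$
\int_0^\infty\frac{\cos(y\rho)-\cos(w\rho)}{w^2-y^2}\dd y=\frac{\pi\sin(w\rho)}{2w},\qquad\rho>0.
$$
The integral of the absolute value is $O(\log(2+\rho))$, so Fubini's theorem applies to each kernel $B_s$. For such a kernel, the integrand in~\eqref{eq:hilbert} is non-negative and its integral is bounded uniformly in $s$. We may therefore integrate over $s$ as in~\eqref{eq:Ku}.
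\end{proof}

\begin{example}[The formulas of Kabluchko and Panzo]
In the setting of Corollary~\ref{cor:beta}, the probability equals $\eta_{d,m}\binom{d+2}{m+1}L_m(0)/\int_\R h(w^2)^n\dd w$. In the Gaussian, beta and beta prime cases, respectively,
\begin{align*}
\chi_0(w)&=\eee^{-w^2/2}\,\Phi(\ii w),\\
\chi_0(\tanh x)&=(\cosh x)^{-2a}\Big(\frac12+\frac{\ii\,\Gamma(a+1)}{\sqrt\pi\,\Gamma(a+\frac12)}\int_0^x(\cosh y)^{2a}\dd y\Big),\\
\chi_0(\sinh x)&=(\cosh x)^{-2b}\Big(\frac12+\frac{\ii\,\Gamma(b+\frac12)}{\sqrt\pi\,\Gamma(b)}\int_0^x(\cosh y)^{2b-1}\dd y\Big),
\end{align*}
where $\Phi$ is the standard normal distribution function. The second line solves $(1-w^2)\chi_0'+2aw\chi_0=\ii(2a+1)B_1(0)$, which is the Fourier transform of Bessel's equation. The third is a Gamma mixture of the first.

Substituting, we recover the formulas in~\cite[Sections~3.2 and~3.4]{KP}. Note that $\int_\R\chi_0^n=0$, since the positive orthant misses $H$. In the beta case $\chi_0(-w)=-\chi_0(w)$ for $|w|>1$, so this range contributes $(-1)^m\int_{-1}^1\chi_0^n$. This is the term with the factor $(-1)^m$ in~\cite{KP}. In the beta prime case the corresponding term is a multiple of $\int_\R\chi_0^n$, so it vanishes, contrary to a remark made there.
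\end{example}

\begin{example}[Balls and spherical shells]
For the uniform law in the three-dimensional ball, $2\chi_0(w)=(1-w^2)^{3/2}+\ii(\frac32w-w^3)$ on $[-1,1]$. Using $\int_\R\chi_0^5=0$, the probabilities of $T_1^3$ and $T_0^3$ differ by
$$
5\,\frac{\int_{-1}^1(1-w^2)^{9/2}(\frac32w-w^3)^2\dd w}{\int_{-1}^1(1-w^2)^{15/2}\dd w}=\frac{125}{143}.
$$
This agrees with the known values $134/143$ and $9/143$; see~\cite{KP}.

A law not covered by~\cite{KP} is the uniform law on the shell $\{\varrho\leq\|x\|\leq1\}\subset\R^d$. If $\chi$ denotes the function $\chi_0$ of the $d$-dimensional ball, Theorem~\ref{theo:d+2} applies with
$$
\chi_u(w)=\frac{(1-u)_+^{d/2}\chi\big(w/\sqrt{1-u}\big)-(\varrho^2-u)_+^{d/2}\chi\big(w/\sqrt{\varrho^2-u}\big)}{1-\varrho^d}.
$$
\end{example}

\subsection{The case of $d+3$ points}\label{subsec:d+3}
Let $k=2$. For $\mm=(m_1,\ldots,m_r)$ and $t\geq0$, put $t_j=(-1)^{j-1}t$ and
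$$
A_\mm(u,t):=\int\prod_{j=1}^r\frac{\chi_u(t_j\cos\theta_j)}{(m_j-1)!}\Big(\int_{\theta_j}^{\theta_{j+1}}\chi_u(t_j\cos\theta)\dd\theta\Big)^{m_j-1}\dd\theta_1\cdots{\rm d}\theta_r.
$$
The outer integral is over $0\leq\theta_1<2\pi$ and $\theta_1<\ldots<\theta_r<\theta_{r+1}:=\theta_1+\pi$.

\begin{theorem}[Probabilities of types for $d+3$ points]\label{theo:d+3}
Let $n=d+3$ and let $X_1,\ldots,X_n$ be i.i.d.\ with an admissible law. For $d\geq4$, this covers every rotationally invariant law without an atom at $0$ such that $\E\min_i\|X_i\|^2<\infty$. Then, for every type $T_\mm^d$,
$$
\P[P\text{ is of type }T_\mm^d]=-\frac{4\,n!}{\sym(\mm)}\cdot\frac{{\rm d}}{{\rm d}u}\Big|_{u=0}\int_0^\infty tA_\mm(u,t)\dd t.
$$
For the laws in Lemma~\ref{lem:adm}(b), this equals
$$
\frac{2\,n!\,c}{\sym(\mm)}\int_0^\infty tA_\mm(0,t)\dd t,
$$
with $c=n$, $c=n(2\beta+d)+2$ and $c=n(2\beta-d)-2$ in the standard Gaussian, beta and beta prime cases, respectively.
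\end{theorem}
\begin{proof}
Let $E$ be the set of order types with convex hull of type $T_\mm^d$. The function $\Lambda$ in~\eqref{eq:fourier} is radial, so take $w=(t,0)$. Then $\Lambda(w)$ is the mass of $E^*$ under the $n$-fold product of the complex measure $\chi_u(t\cos\theta)\dd\theta$ on the circle.

For a configuration $\xi$, let $N_+(\xi)$ be the number of runs of plus signs from which the run lengths over half a turn, read counterclockwise, are $m_1,\ldots,m_r$. Define $N_-(\xi)$ by reading clockwise. Both vanish outside $E^*$. If $\xi\in E^*$, there are $r$ runs of plus signs. Since $r$ is odd, the $2r$ readings are the images of $\mm$ under the $2r$ rotations and reflections. Hence $N_++N_-=\sym(\mm)$ on $E^*$. Reflection in the first coordinate axis preserves the measure and exchanges $N_+$ with $N_-$. Thus $\Lambda(w)$ is $2/\sym(\mm)$ times the integral of $N_+$.

To compute this integral, let $\theta_j$ be the angle of the first member of the $j$-th run. The labels of the first members and the sets of labels of the remaining members can be chosen in $n!/\prod(m_j-1)!$ ways. The remaining members of run $j$ have arbitrary angles in $(\theta_j,\theta_{j+1})$. A member of run $j$ at angle $\theta$ corresponds to $\xi_i=(-1)^{j-1}(\cos\theta,\sin\theta)$ and has weight $\chi_u(t_j\cos\theta)$. So the integral of $N_+$ is $n!A_\mm(u,t)$, and
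$$
I_E(u)=\frac{4\pi\,n!}{\sym(\mm)}\int_0^\infty tA_\mm(u,t)\dd t.
$$
Now apply Theorem~\ref{theo:main} and Corollary~\ref{cor:beta}, noting that $\int_{\R^2}h(\|w\|^2)^n\dd w=2\pi/c$.
\end{proof}

\begin{example}[Sylvester problem for $d+3$ points]
The probability that the points are not in convex position is the sum of the above expressions over $\mm=(1,m+1,d+1-m)$, $0\leq m\leq\lfloor d/2\rfloor$. In every dimension it involves only three angles $\theta_j$.
\end{example}

\section{Probabilities of types in high dimensions}\label{sec:high}
In this section $n=d+3$ and the points are standard Gaussian. We extend each word $\eps\in\{\pm1\}^n$ by $\eps_{j+n}=-\eps_j$ and put
$$
\omega:=\eee^{\ii\pi/n},\qquad z:=\sum_{j=1}^n\eps_j\omega^j,\qquad D:=\max_{i\leq j}|\eps_i+\ldots+\eps_j|.
$$
Both $|z|$ and $D$ are unchanged by shifts and reversal of the extended sequence. They therefore depend only on the type $T_\mm^d$, whose probability we denote by $p_\mm$.

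\begin{theorem}[The most probable types for Gaussian points]\label{theo:high}
Let $d\to\infty$.
\begin{itemize}
\item[(a)] For any sequence $D_n=o(n)$, uniformly over all types with $D\leq D_n$,
$$
p_\mm=\frac{16}{4-\pi}\cdot\frac n{2^n\sym(\mm)}\Big(\exp\Big(-\frac\pi{4-\pi}\cdot\frac{|z|^2}n\Big)+o(1)\Big).
$$
\item[(b)] We have $\max_\mm p_\mm\sim\frac{16}{4-\pi}\,n2^{-n}$. The probability of the cyclic polytope with $n$ vertices, divided by this maximum, is asymptotic to $1/2$ for odd $d$ and to $1/(2n)$ for even $d$.
\item[(c)] For odd $d$, there is a labelled order type whose probability is $1+(\frac\pi{4-\pi}+o(1))\frac1n$ times that of the alternating order type.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Step 1: Reduction to words.}
We have $2\pi\chi_0=\varphi$, the characteristic function of the density $\rho\eee^{-\rho^2/2}$ on $(0,\infty)$. This density has mean $\mu=\sqrt{\pi/2}$ and variance $\sigma^2=2-\pi/2$. Since $\operatorname{Im}\varphi(x)=\mu x\eee^{-x^2/2}$, the function $\varphi$ has no real zeros. Hence $\varphi=|\varphi|\eee^{\ii\vartheta}$, where $\vartheta$ is smooth and odd with $\vartheta'(0)=\mu$.

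Write $n$ independent uniform unit vectors in the form $\pm e(\theta)$, where $e(\theta)=(\cos\theta,\sin\theta)$ and $\theta\in[0,\pi)$. Sort them by angle. This produces uniform order statistics $\theta_1<\ldots<\theta_n$ and, independently, a uniform pair consisting of a permutation and a word $\eps$. By Corollary~\ref{cor:beta} and~\eqref{eq:fourier} with $w=y/\sqrt n$,
\begin{equation}\label{eq:q}
\P[E]=\frac1{2^nn!}\sum q(\eps),\qquad q(\eps):=\frac1{2\pi}\int_{\R^2}\E[R(y)\cos\Theta_\eps(y)]\dd y,
\end{equation}
where the sum is over the pairs belonging to $E^*$ and
$$
R(y):=\prod_{j=1}^n\Big|\varphi\Big(\frac{\langle y,e(\theta_j)\rangle}{\sqrt n}\Big)\Big|,\qquad\Theta_\eps(y):=\sum_{j=1}^n\eps_j\,\vartheta\Big(\frac{\langle y,e(\theta_j)\rangle}{\sqrt n}\Big).
$$
An order type amounts to the cyclic order of the vectors $\pm v_i$, up to reversal. It therefore corresponds to $4n$ pairs, one for each starting vector and orientation. The type $T_\mm^d$ corresponds to $4n/\sym(\mm)$ words, each with all $n!$ permutations. Indeed, there are $2r/\sym(\mm)$ tuples equivalent to $\mm$ and $2n$ positions for the start of a run of plus signs, and each word arises $r$ times.

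\emph{Step 2: The modulus.}
The variable $R(y)\in[0,1]$ does not depend on $\eps$ and is symmetric in the $\theta_j$. Since $\log|\varphi(x)|=-\sigma^2x^2/2+O(x^4)$, the law of large numbers gives $R(y)\to\eee^{-\sigma^2\|y\|^2/4}$ in probability.

Further, $\E R(y)=\psi(\|y\|/\sqrt n)^n$ with $\psi(t)=\frac1\pi\int_0^\pi|\varphi(t\cos\theta)|\dd\theta$. We have $\psi(t)<1$ for $t>0$ and $\psi(t)=1-\sigma^2t^2/4+O(t^4)$ near $0$. At infinity $\psi(t)=O(1/t)$, because $\varphi(x)=O(x^{-2})$. Thus $\psi(t)\leq(1+c_0t^2)^{-1/2}$ for some $c_0>0$, and
\begin{equation}\label{eq:dom}
\E R(y)\leq(1+c_0\|y\|^2/6)^{-3},\qquad n\geq6.
\end{equation}
Consequently, for every word,
\begin{equation}\label{eq:qstar}
q(\eps)\leq q_*:=\frac1{2\pi}\int_{\R^2}\E R(y)\dd y\longrightarrow\frac2{\sigma^2}=\frac4{4-\pi}.
\end{equation}

\emph{Step 3: The phase.}
Summation by parts gives $|\sum\eps_jf(\theta_j)|\leq D(\|f\|_\infty+\pi\|f'\|_\infty)$ for $f\in C^1[0,\pi]$. Identify $\R^2$ with $\mathbb C$ and put $Z=\sum\eps_j\eee^{\ii\theta_j}$. Applying this bound to the sums formed with $\vartheta(x)$ and with $\vartheta(x)-\mu x$, we obtain for $\|y\|\leq\sqrt n$
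\begin{equation}\label{eq:phase}
\sqrt n\,|\Theta_\eps(y)|\leq CD\|y\|,\qquad|\sqrt n\,\Theta_\eps(y)-\mu\langle y,Z\rangle|\leq CD\|y\|^3/n.
\end{equation}
Let $\delta=\max_j|\theta_j-\pi j/n|$. By Kolmogorov's theorem on empirical distribution functions, $\delta=O_\P(n^{-1/2})$. With $G_j=\theta_{j+1}-\theta_j$ we have
$$
\eee^{\ii\theta_{j+1}}-\eee^{\ii\theta_j}=\ii\omega^jG_j+O\big(G_j(\delta+\tfrac1n)\big),\qquad\omega^{j+1}-\omega^j=\frac{\ii\pi\omega^j}{n+1}+O(n^{-2}).
$$
Another summation by parts therefore yields
$$
Z-z=-\ii\sum_{j=1}^{n-1}(\eps_1+\ldots+\eps_j)\,\omega^j\Big(G_j-\frac\pi{n+1}\Big)+O\big(D(\delta+\tfrac1n)\big).
$$
The spacings $G_j$ have mean $\pi/(n+1)$, variances $O(n^{-2})$ and covariances $O(n^{-3})$. So the last sum has second absolute moment $O(D^2/n)$. Together with~\eqref{eq:phase}, this shows that for fixed $y$, uniformly in $\eps$,
\begin{equation}\label{eq:phase2}
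\sqrt n\,\Theta_\eps(y)=\mu\langle y,z\rangle+O_\P(D/\sqrt n).
\end{equation}
Summation by parts also gives $|z|\leq(1+\pi)D$.

\emph{Step 4: Proof of (a) and (b).}
By Step~2, \eqref{eq:phase2} and dominated convergence, uniformly over words with $D\leq D_n$,
$$
q(\eps)=\frac1{2\pi}\int_{\R^2}\eee^{-\sigma^2\|y\|^2/4}\cos\frac{\mu\langle y,z\rangle}{\sqrt n}\dd y+o(1)=\frac2{\sigma^2}\exp\Big(-\frac{\mu^2|z|^2}{\sigma^2n}\Big)+o(1).
$$
Since $\mu^2/\sigma^2=\pi/(4-\pi)$, part~(a) follows from Step~1.

By~\eqref{eq:qstar}, every type satisfies $p_\mm\leq4n2^{-n}q_*$. Take $\mm=(2,3,1,\ldots,1)$ for even $n$ and $\mm=(2,4,1,\ldots,1)$ for odd $n$. Then $\sym(\mm)=1$, and $D$ and $|z|$ are bounded. By~(a), these types attain the upper bound asymptotically. The cyclic polytope also has bounded $D$ and $|z|$, and its value of $\sym(\mm)$ is $2$ for odd $d$ and $2n$ for even $d$. This proves~(b).

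\emph{Step 5: Proof of (c).}
Consider words for which $D$ is bounded by a constant. By~\eqref{eq:phase}, $n(1-\cos\Theta_\eps(y))\leq C\|y\|^2$ for $\|y\|\leq\sqrt n$, and this bound is trivial for larger $y$. The right-hand side of~\eqref{eq:dom} remains integrable after multiplication by $\|y\|^2$. Hence~\eqref{eq:phase2} gives, uniformly over such words,
\begin{equation}\label{eq:second}
n(q_*-q(\eps))=\frac{\mu^2}{4\pi}\int_{\R^2}\eee^{-\sigma^2\|y\|^2/4}\langle y,z\rangle^2\dd y+o(1)=\frac{2\mu^2}{\sigma^4}|z|^2+o(1).
\end{equation}
Let $d$ be odd, so that $n$ is even. The alternating word has $z=-2\omega/(1+\omega)$, and thus $|z|\to1$. Put $\ell=2\lfloor n/6\rfloor$ and reverse the signs of this word at the positions $\ell<j\leq2\ell$. The new word has bounded $D$ and
$$
z=-\frac{2\omega}{1+\omega}\,(1-\omega^\ell+\omega^{2\ell})\longrightarrow0,
$$
because $\omega^\ell\to\eee^{\ii\pi/3}$. Take any order type with this word. The $4n$ pairs of an order type share the same $|z|$ and $D$. By~\eqref{eq:q} and~\eqref{eq:second}, the ratio of the two probabilities is
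$$
\frac{q_*-o(1/n)}{q_*-(2\mu^2/\sigma^4+o(1))/n}=1+\frac{\mu^2/\sigma^2+o(1)}n,
$$
as claimed.
\end{proof}

\begin{remark}
By~\cite{BV}, Theorem~\ref{theo:high} also holds for a uniform random projection to $\R^d$ of the regular simplex with $d+3$ vertices. We do not decide whether the alternating order type is the most probable labelled one for even $d$.
\end{remark}

\section{Auxiliary results}

\subsection{Inversion of the Abel transform}
The next lemma is a form of Marchaud's classical inversion formula; see~\cite{SKM}. We prove the pointwise version used above.

\begin{lemma}\label{lem:abel}
Let $M$ be continuous on $[0,\infty)$ with $|M|\leq M_*$, where $M_*$ is bounded and non-increasing and $\int_{\R^k}M_*(\|w\|^2)\dd w<\infty$. Then $I(u)=\int_{\R^k}M(u+\|w\|^2)\dd w$ satisfies $\cD_kI=M(0)$.
\end{lemma}
\begin{proof}
For $1\leq j\leq k$ let $I_j$ be the same integral over $\R^j$, and let $I_0=M$. These functions are continuous by dominated convergence. Polar coordinates in two of the variables give $I_j(u)=\pi\int_u^\infty I_{j-2}(x)\dd x$ for $j\geq2$. Hence $I^\flat=M$ for even $k$, which settles this case.

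For odd $k$ we get $I^\flat=I_1$, and $I_1(x^2)=2\int_x^\infty M(\rho^2)\rho(\rho^2-x^2)^{-1/2}\dd\rho$. For $\rho>\delta$ we have $\int_\delta^\rho\rho x^{-2}(\rho^2-x^2)^{-1/2}\dd x=\delta^{-1}(1-\delta^2/\rho^2)^{1/2}$. Fubini's theorem and the substitution $\rho=\delta y$ now give
$$
\int_\delta^\infty\frac{I_1(0)-I_1(x^2)}{x^2}\dd x=2\int_0^\infty M(\delta^2y^2)\big(1-(1-y^{-2})_+^{1/2}\big)\dd y.
$$
The weight on the right is non-negative and has integral $\pi/2$. So the limit as $\delta\downarrow0$ is $\pi M(0)$.
\end{proof}

\subsection{Fourier inversion}

\begin{lemma}\label{lem:fourier}
For $k\in\{1,2\}$ and an admissible law, \eqref{eq:fourier} holds, and the integral in $(w,\xi)$ converges absolutely.
\end{lemma}
\begin{proof}
For $y\in\R^k$, let $F(y)$ be the integral of $\prod K_u(v_i)$ over $E^*\cap\{\sum v_i=y\}$. Then $F$ is integrable, $I_E(u)=(2\pi)^kF(0)$, and polar coordinates show that $\widehat F=\Lambda$. It suffices to prove that $F$ is continuous at $0$ and that~\eqref{eq:fourier} converges absolutely.

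For the continuity, expand each $K_u$ by~\eqref{eq:Ku} and eliminate the variable $v_i$ with the smallest $s_i$. As $y\to0$, the integrand converges almost everywhere, because the indicator of $E^*$ is locally constant at almost every point of $H$. It is dominated as in~\eqref{eq:bound}, and the bound is integrable in $s$ by~\eqref{eq:adm}.

For the convergence, $k$ integrations by parts give $\int_0^\infty\rho^{k-1}B_1(\rho)\eee^{\ii\rho x}\dd\rho=O((1+|x|)^{-k})$. Put $t=\|w\|$ and $N(x)=|\nu|((x^2,\infty))$. By scaling and~\eqref{eq:Ku},
$$
\int_{\bS^{k-1}}|\chi_u(\langle w,\xi\rangle)|\dd\xi\leq C\int\min\Big(1,\frac{\sqrt s}t\Big)\,|\nu|({\rm d}s)=\frac Ct\int_0^tN(x)\dd x.
$$
Since $n>k$, Hardy's inequality~\cite[Theorem~330]{HLP} gives
$$
\int_0^\infty t^{k-1}\Big(\frac1t\int_0^tN(x)\dd x\Big)^n\dd t\leq\Big(\frac n{n-k}\Big)^n\int_0^\infty t^{k-1}N(t)^n\dd t.
$$
The right-hand side is finite by~\eqref{eq:adm}.
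\end{proof}

\end{document}
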